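# Short proofs of Hashorva's limit theorems for minima and maxima of elliptical arrays

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hashorva (Bernoulli, 2013) found the limit law of the minima of absolute values in an elliptical triangular array. We prove his theorem by fixing the radius and making one substitution. The proof needs neither the conditional laws of elliptical vectors nor regular variation. We also give a short, self-contained proof of his theorem on maxima in the Gumbel case. There, Archimedes' projection theorem replaces the two asymptotic theorems that the published proof imports.

## 1. Results and background

### Setting

Let $k\ge2$ and $S=RU$, where $U$ is uniform on the unit sphere of $\mathbb R^k$ and $R>0$ is independent of $U$. Write
$$S=(X,Y)\in\mathbb R\times\mathbb R^{k-1}.$$
Let $\Sigma_n=(\rho_{n,il})=A_nA_n^\top$ be $k\times k$ correlation matrices, and put $\xi_n=A_nS$. Take $n$ independent copies of $\xi_n$. Let $L_n$ be the componentwise minimum of their absolute values, and $M_n$ their componentwise maximum.

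Both theorems assume, for a specified sequence $\lambda_n$, that
$$2\lambda_n^2(1-\rho_{n,il})\to\gamma_{il}\in[0,\infty)\qquad(i,l\le k).\tag{C}$$
For each $j\le k$, define the matrix $C^j$ by $C^j_{il}=(\gamma_{ij}+\gamma_{lj}-\gamma_{il})/2$.

A random vector $W$ is *spherical* if its law is invariant under orthogonal maps. In that case $\langle u,W\rangle\overset d=|u|W_1$. By the Cramér–Wold device, the law of $BW$ therefore depends only on $C=BB^\top$ and on the law of $W_1$, whatever the dimension of $W$. We denote this law by $\mathrm{Ell}(C,W)$.

For $2\le m\le k$, let $R_m=|(S_1,\dots,S_m)|$. If $E[1/R]<\infty$, then $E[1/R_m]<\infty$, because for $m<k$ the ratio $R_m^2/R^2$ is $\mathrm{Beta}(m/2,(k-m)/2)$ and independent of $R$. In that case, let $W^{(m)}$ be the spherical vector in $\mathbb R^{m-1}$ whose norm has law
$$\frac{P(R_m\in dr)}{r\,E[1/R_m]}.$$

### The theorems

**Theorem 1 (minima).** *Suppose that $E[1/R]<\infty$. Then $P(|X|\le\varepsilon)\sim2\mu\varepsilon$ as $\varepsilon\downarrow0$, for some $\mu\in(0,\infty)$.*

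*Define $a_n$ by $P(0<X\le1/a_n)=1/n$, and assume (C) with $\lambda_n=a_n$. Then $a_nL_n\Rightarrow\mathcal L$, where $P(\mathcal L>x)=e^{-\Lambda(x)}$ for $x\in(0,\infty)^k$ and*
$$\Lambda(x)=\int_{\mathbb R}P(\exists i:\ |y+Z_i|\le x_i)\,dy,\qquad Z\sim\mathrm{Ell}(C^1,W^{(k)}).\tag{1}$$
*Equivalently,*
$$\Lambda(x)=\sum_{\emptyset\ne K\subseteq\{1,\dots,k\}}(-1)^{|K|-1}\int_{-x_j}^{x_j}P\big(|y+Z_i^{K;j}|\le x_i\ \ \forall i\in K\setminus\{j\}\big)\,dy.\tag{2}$$
*Here $j$ is any element of $K$, and $Z^{K;j}\sim\mathrm{Ell}\big((C^j_{il})_{i,l\in K\setminus\{j\}},W^{(|K|)}\big)$. The integral is $2x_j$ when $K=\{j\}$.*

This contains the whole of [6, Theorem 3.1]. That theorem assumes $E[1/R]<\infty$ and also that $|X|$ is regularly varying at $0$ with an index $\gamma\in(0,1]$. Its formula is (2) with limits $\pm x_j^\gamma$ and with $\operatorname{sign}(y)|y|^{1/\gamma}$ in place of $y$ in the integrand. The first assertion of Theorem 1 shows that these hypotheses force $\gamma=1$, so the formulas agree. (In the definition of $Z^{K;j}$ in [6], $\mathbf U_m$ should read $\mathbf U_{m-1}$, as it does in the proof there.)

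For maxima, let $\omega\in(0,\infty]$ be the common upper endpoint of $X$ and $R$. A random variable $\eta$ with upper endpoint $\omega$ is in the *Gumbel domain with scale $a(\cdot)>0$* if
$$\lim_{t\uparrow\omega}\frac{P(\eta>t+xa(t))}{P(\eta>t)}=e^{-x}\qquad(x\in\mathbb R).\tag{3}$$
In the notation of [6], $a=1/w$.

**Theorem 2 (maxima; [6, Theorem 4.1]).** *Suppose that either $X$ or $R$ satisfies (3). Define $b_n$ by $P(X>b_n)=1/n$, put $a_n=a(b_n)$, and assume (C) with $\lambda_n^2=b_n/a_n$. Let $Z$ be any centred Gaussian vector with $\operatorname{Var}(Z_i-Z_l)=\gamma_{il}$, and put $\theta_i=\operatorname{Var}Z_i$. Then, for all $x\in\mathbb R^k$,*
$$P\Big(\frac{M_n-b_n\mathbf 1}{a_n}\le x\Big)\to\exp\Big(-\int_{\mathbb R}P(\exists i:\ y+Z_i-\theta_i/2>x_i)\,e^{-y}\,dy\Big).$$

### Previous work

For Gaussian arrays, Theorem 2 is due to Hüsler and Reiss [9], and Theorem 1 to Kabluchko [10], extending work of Penrose [11]. Hashorva [4] proved convergence of elliptical maxima under the hypothesis on $R$. The only proofs of the full elliptical statements that I know are those of [6]. Like the Gaussian proofs, they condition on the exact value of one coordinate.

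For minima, [6] first reduces the problem to intersections of events over all index sets. It then applies the Cambanis–Huang–Simons formula [2] for conditional elliptical laws, finds the limit of the conditional radius, and uses regular variation results from [7]. A formula of type (1) is obtained by a second proof [6, Theorem 3.2], under the extra assumption that $S$ extends to a spherical vector in $\mathbb R^{k+1}$.

For maxima, [6] works through the same extension and imports two theorems. One is the Hashorva–Pakes theorem [8] that $X$ satisfies (3) if and only if $R$ does. The other is a conditional Gaussian limit theorem [5], of a type going back to Berman [1].

### What is new

The limit laws are Hashorva's. The contribution is the two proofs, which share only the linear algebra of Section 2.

- **Minima.** We condition on the radius instead of a coordinate. One substitution then treats the union of the $k$ events directly. The weight $1/r$ in the limit law is its Jacobian, and the union bound justifies the passage to the limit. This gives (1) without the extension assumption, so Theorems 3.1 and 3.2 of [6] follow from the same calculation.
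- **Maxima.** An exact identity (Lemma 5) yields the conditional Gaussian limit under either hypothesis. Neither imported theorem is needed, and no extension of $S$ is assumed.

Singular matrices $\Sigma_n$ and zero values of $\gamma_{il}$ are allowed throughout. No result of the cited papers is used in the proofs. We do not treat the Weibull case or the applications to processes in [6].

## 2. Choice of coordinates

The following is the usual regression on one coordinate, as in [6, 9, 10].

**Lemma 3.** *Assume (C) with $\lambda_n\to\infty$. Fix $j$, and let $\rho_n$ be the $j$th column of $\Sigma_n$. Without changing the law of $\xi_n$, we may choose $A_n$ so that*
$$\xi_n=\rho_nX+B_nY,\qquad \xi_{nj}=X,$$
*where $\rho_n\to\mathbf 1$, $\lambda_nB_n\to B$ and $BB^\top=C^j$.*

*Proof.* The Schur complement $\Sigma_n-\rho_n\rho_n^\top$ is positive semidefinite, and its $j$th row and column vanish. With $\delta_{il}=1-\rho_{n,il}$, its entries are
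$$\delta_{ij}+\delta_{lj}-\delta_{il}-\delta_{ij}\delta_{lj}.$$
Hence $\lambda_n^2(\Sigma_n-\rho_n\rho_n^\top)\to C^j$. Let $B_n$ be the positive semidefinite square root of the Schur complement, with its zero $j$th column deleted. Then $A_n=(\rho_n\ B_n)$ satisfies $A_nA_n^\top=\Sigma_n$, and the claim follows from continuity of the square root. ∎

## 3. Minima: proof of Theorem 1

Write $U=(T,\sqrt{1-T^2}\,V)$. Here $V$ is uniform on the unit sphere of $\mathbb R^{k-1}$, and $T$ is independent of $V$ with density $f(t)=\kappa(1-t^2)^{(k-3)/2}$ on $(-1,1)$. Since $f$ is continuous at $0$, there is a constant $c$ such that
$$P(|rT|\le\varepsilon)\le c\,\varepsilon/r\qquad(r,\varepsilon>0).\tag{4}$$

**Normalisation.** Put $\mu=\kappa E[1/R]$. For bounded continuous $h$, as $\varepsilon\downarrow0$,
$$\frac1{2\varepsilon}E\big[h(Y);\,|X|\le\varepsilon\big]\to\kappa E\big[R^{-1}h(RV)\big]=\mu\,Eh(W^{(k)}).\tag{5}$$
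For fixed $R=r$, this is continuity at $t=0$, and (4) permits dominated convergence in $r$. Taking $h=1$ gives the first assertion of the theorem, and hence $a_n\sim\mu n$.

**The limit.** Use Lemma 3 with $j=1$, and let $E_n=\{\exists i:\ a_n|\xi_{ni}|\le x_i\}$. Fix $R=r$ and substitute $t=y/(a_nr)$ in the integral over $T$:
$$a_nP(E_n\mid R=r)=\frac1r\int_{|y|<a_nr}P\Big(\exists i:\ \big|\rho_{n,i1}\,y+r\sqrt{1-t^2}\,(a_nB_nV)_i\big|\le x_i\Big)f(t)\,dy.$$
Since $\rho_n\to\mathbf 1$ and $a_nB_n\to B$, the integrand vanishes outside a fixed bounded interval for all large $n$. On that interval, $t\to0$ uniformly. For each value of $V$, the indicator of the event converges to that of $\{\exists i:|y+r(BV)_i|\le x_i\}$, except for at most $2k$ values of $y$. Bounded convergence gives
$$a_nP(E_n\mid R=r)\to\frac\kappa r\int_{\mathbb R}P\big(\exists i:\ |y+r(BV)_i|\le x_i\big)\,dy.\tag{6}$$

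Given $R=r$, each $\xi_{ni}$ has the law of $rT$. By (4) and the union bound, the left side of (6) is at most $c\sum_i x_i/r$. So we may integrate (6) against the law of $R$. Dividing by $a_n/n\to\mu$ gives $nP(E_n)\to\Lambda(x)$, with $Z=BW^{(k)}$ in (1). Therefore
$$P(a_nL_n>x)=(1-P(E_n))^n\to e^{-\Lambda(x)}.$$
The function $\Lambda$ is continuous, being the mean length of a union of intervals of lengths $2x_i$. By (5), each $a_nL_{ni}$ has an exponential limit, which gives tightness in $(0,\infty)^k$. This proves convergence in distribution and formula (1).

**Rewriting (1) as (2).** Expand (1) by inclusion–exclusion. In the term indexed by $K$, replace $y$ by $y-Z_j$. This gives (2) with $Z_i-Z_j$ in place of $Z_i^{K;j}$, so it remains to compare the laws of these two vectors.

The rows $v_i$ of $B$ satisfy $|v_i-v_l|^2=\gamma_{il}$. Hence $\langle v_i-v_j,v_l-v_j\rangle=C^j_{il}$, and
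$$Z-Z_j\mathbf 1\sim\mathrm{Ell}(C^j,W^{(k)}).$$
Applying (5) to the spherical vector $(S_1,\dots,S_m)$ shows that the law of $W^{(m)}_1$ is the limit law of $S_2$ given $|S_1|\le\varepsilon$. This does not depend on $m$. Thus $(Z_i-Z_j)_{i\in K\setminus\{j\}}\overset d=Z^{K;j}$. ∎

**Remark.** Theorem 3.2 of [6] follows too. If $S$ extends to a spherical vector in $\mathbb R^{k+1}$, the last paragraph also applies to $m=k+1$, since $R_{k+1}\ge R$. That theorem states (1) with $Z'=AW^{(k+1)}$ in place of $Z$, where the rows of $A$ have squared distances $\gamma_{il}$. We have $Z'-Z'_1\mathbf 1\overset d=Z$, and a common shift of the coordinates does not change (1).

## 4. Maxima: proof of Theorem 2

Throughout this section, $\mathcal E$ is a unit exponential variable and $N$ is an independent standard Gaussian vector in $\mathbb R^{k-1}$. We begin with some textbook consequences of (3), proved here for completeness.

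**Lemma 4.** *Suppose that $\eta$ satisfies (3), and let $t\uparrow\omega$.*

*(a) For each real $x$, the point $t_x=t+xa(t)$ tends to $\omega$ from below, and $a(t_x)/a(t)\to1$. Also $a(t)/t\to0$.*

*(b) Given $\eta>t$, the variable $(\eta-t)/a(t)$ converges in law to $\mathcal E$, and each of its moments stays bounded.*

*Proof.* Let $\bar F(t)=P(\eta>t)$. Condition (3) excludes an atom at $\omega$, so $\bar F(t)\to0$. Since $\bar F(t_x)\sim e^{-x}\bar F(t)$, the point $t_x$ tends to $\omega$ from below. In particular, $t_x>0$ eventually for every $x<0$, so $a(t)/t\to0$. Applying (3) twice gives
$$\bar F(t_x+a(t_x))/\bar F(t)\to e^{-x-1}.$$
By (3) and the monotonicity of $\bar F$, this forces $a(t_x)/a(t)\to1$.

The convergence in (b) is (3). For the $p$th moment, choose $q>1$ with $q^p<2$. Near $\omega$, the step $t\mapsto t+a(t)$ stays below $\omega$, at least halves $\bar F$, and multiplies $a$ by at most $q$. Taking $m$ steps gives
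$$P\big(\eta-t>mq^ma(t)\mid\eta>t\big)\le2^{-m}.$$
So the $p$th moment is at most $\sum_{m\ge1}(mq^m)^p2^{1-m}<\infty$. ∎

The key observation is that a spherical cap, weighted by its first coordinate, is a whole sphere of one higher dimension after a change of variables. The second surface calculation in the proof is Archimedes' projection theorem.

**Lemma 5.** *Suppose that $E|X|<\infty$ and $0<t<\omega$. Let $\Phi$ be uniform on $[0,2\pi)$ and independent of $S$. Let $Q_t$ be the probability measure with $P$-density proportional to $X\,1\{X>t\}$. Under $Q_t$, the vector*
$$\Xi_t=\big(\sqrt{X^2-t^2}\cos\Phi,\ \sqrt{X^2-t^2}\sin\Phi,\ Y\big)$$
*is spherical in $\mathbb R^{k+1}$. Moreover, $|\Xi_t|^2=R^2-t^2$ and*
$$Q_t(R\in dr)\ \propto\ r^{2-k}(r^2-t^2)^{(k-1)/2}\,P(R\in dr),\qquad r>t.\tag{7}$$

*Proof.* Fix $R=r>t$ and put $s=\sqrt{r^2-t^2}$. On the hemisphere $x=\sqrt{r^2-|y|^2}$, the law of $S$ is $c_kr^{1-k}(r/x)\,dy$, where $c_k$ depends only on $k$. Multiplying by $x\,1\{x>t\}$ leaves $c_kr^{2-k}\,dy$ on the ball $|y|<s$. This proves (7). It also shows that, under $Q_t$ and given $R=r$, the pair $(\Phi,Y)$ is uniform on $[0,2\pi)\times\{|y|<s\}$.

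Parametrise the sphere of radius $s$ in $\mathbb R^{k+1}$ by $(u\cos\phi,u\sin\phi,y)$, where $u=\sqrt{s^2-|y|^2}$. Its surface element is
$$u\,d\phi\cdot(s/u)\,dy=s\,d\phi\,dy.$$
Since $X^2-t^2=s^2-|Y|^2$, the vector $\Xi_t$ is uniform on this sphere. ∎

A family of spherical vectors converges to a standard Gaussian vector as soon as either the first coordinate or the norm has the right limit. These two criteria correspond to the two hypotheses of Theorem 2. They give the following known conditional limit theorem (compare [1, 5, 8]).

**Proposition 6.** *If $X$ or $R$ satisfies (3), then, given $X>t$,*
$$\Big(\frac{X-t}{a(t)},\ \frac{Y}{\sqrt{t\,a(t)}}\Big)\Rightarrow(\mathcal E,N)\qquad(t\uparrow\omega).$$

*Proof.* Write $a=a(t)$, and let $\eta$ be whichever of $X$ and $R$ is assumed to satisfy (3). Lemma 4 gives $E|X|<\infty$. It also shows that, given $\eta>t$, we have $\eta/t\to1$ in $L^1$ and
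$$D:=\frac{\eta^2-t^2}{ta}=2\,\frac{\eta-t}a+\frac at\Big(\frac{\eta-t}a\Big)^2\Rightarrow2\mathcal E,$$
with each moment of $D$ bounded. We claim that, under $Q_t$, the spherical vector $\Xi_t/\sqrt{ta}$ converges to a standard Gaussian vector.

*Case $\eta=X$.* The measure $Q_t$ is $P(\cdot\mid X>t)$ reweighted by $X/t$, which tends to $1$ in $L^1$. So under $Q_t$ the first coordinate $\sqrt D\cos\Phi$ converges to $\sqrt{2\mathcal E}\cos\Phi$, with independent factors. This is the polar form of a standard normal variable.

*Case $\eta=R$.* The squared norm is $D$. By (7), its law under $Q_t$ arises from $P(\cdot\mid R>t)$ by reweighting with $(t/R)^{k-2}D^{(k-1)/2}$. This weight is uniformly integrable, and $t/R\to1$ in probability. Hence the limit law of $D$ under $Q_t$ has density proportional to $v^{(k-1)/2}e^{-v/2}$, which is the $\chi^2_{k+1}$ law.

This proves the claim. Taking half the sum of the squares of the first two coordinates, we obtain, under $Q_t$,
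$$\Big(\frac{X^2-t^2}{2ta},\ \frac Y{\sqrt{ta}}\Big)\Rightarrow(\mathcal E,N).$$
Since $a/t\to0$, it follows that $X/t\to1$ in $Q_t$-probability. We may therefore replace the first entry by $(X-t)/a$. Finally, $P(\cdot\mid X>t)$ is $Q_t$ reweighted by $t/X$. This weight is at most $1$ and tends to $1$ in probability, so the limit is unchanged. ∎

*Proof of Theorem 2.* Put $\zeta_n=(\xi_n-b_n\mathbf 1)/a_n$. Partition the set $\{z:\exists i,\ z_i>x_i\}$ into the sets
$$F_j=\{z:\ z_j>x_j,\ z_i\le x_i\text{ for all }i<j\},\qquad j\le k.$$
The probability in the theorem equals $\big(1-\sum_jP(\zeta_n\in F_j)\big)^n$. It therefore suffices to prove, for each $j$, that
$$nP(\zeta_n\in F_j)\to\int_{\mathbb R}P(y\mathbf 1+Z-\theta/2\in F_j)\,e^{-y}\,dy.\tag{8}$$

Let $t_n=b_n+a_nx_j$. By Lemma 4(a), we have $\lambda_n\to\infty$, $t_n\to\omega$ from below, $t_n\sim b_n$ and $a(t_n)\sim a_n$. Proposition 6 at the level $\min(b_n,t_n)$ gives
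$$nP(X>t_n)=\frac{P(X>t_n)}{P(X>b_n)}\to e^{-x_j}.$$
In the coordinates of Lemma 3, the event $\zeta_{nj}>x_j$ is $X>t_n$, and
$$\zeta_n=\rho_n\frac{X-b_n}{a_n}+\lambda_nB_n\frac Y{\sqrt{a_nb_n}}-\lambda_n^2(\mathbf 1-\rho_n).$$
Put $g=(\gamma_{ij})_{i\le k}$. By Proposition 6, given $X>t_n$,
$$\zeta_n\Rightarrow(x_j+\mathcal E)\mathbf 1+BN-g/2.$$
Each coordinate of the limit has a continuous law, so the boundary of $F_j$ has probability zero. Hence
$$nP(\zeta_n\in F_j)\to\int_{\mathbb R}P(s\mathbf 1+BN-g/2\in F_j)\,e^{-s}\,ds.\tag{9}$$
The range $s\le x_j$ contributes nothing here, because the $j$th coordinate of the vector equals $s$.

It remains to identify the integrals in (8) and (9). We use the standard Gaussian change of measure (compare [3, 10]). The substitution $s=y+Z_j-\theta_j/2$ turns the integral in (8) into
$$\int_{\mathbb R}E\big[e^{Z_j-\theta_j/2}\,1\{s\mathbf 1+\widetilde Z\in F_j\}\big]e^{-s}\,ds,\qquad \widetilde Z_i=Z_i-Z_j-\frac{\theta_i-\theta_j}2.$$
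Weighting by $e^{Z_j-\theta_j/2}$ keeps $Z$ Gaussian with the same covariance. It moves the mean of $Z_i$ to $\operatorname{Cov}(Z_i,Z_j)=(\theta_i+\theta_j-\gamma_{ij})/2$. Under this weight, $\widetilde Z$ therefore has mean $-g/2$ and covariance $C^j$, so it has the law of $BN-g/2$. This proves (8). ∎

## References

1. S. M. Berman, Sojourns and extremes of Fourier sums and series with random coefficients, *Stochastic Process. Appl.* 15 (1983), 213–238.
2. S. Cambanis, S. Huang and G. Simons, On the theory of elliptically contoured distributions, *J. Multivariate Anal.* 11 (1981), 368–385.
3. A. B. Dieker and T. Mikosch, Exact simulation of Brown–Resnick random fields at a finite number of locations, *Extremes* 18 (2015), 301–314.
4. E. Hashorva, On the multivariate Hüsler–Reiss distribution attracting the maxima of elliptical triangular arrays, *Statist. Probab. Lett.* 76 (2006), 2027–2035.
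5. E. Hashorva, Conditional limits of $W_p$-scale mixture distributions, *J. Statist. Plann. Inference* 139 (2009), 3501–3511.
6. E. Hashorva, Minima and maxima of elliptical arrays and spherical processes, *Bernoulli* 19 (2013), 886–904; arXiv:1307.5965.
7. E. Hashorva, On beta-product convolutions, *Scand. Actuar. J.* (2013), 69–83.
8. E. Hashorva and A. G. Pakes, Tail asymptotics under beta random scaling, *J. Math. Anal. Appl.* 372 (2010), 496–514.
9. J. Hüsler and R.-D. Reiss, Maxima of normal random vectors: between independence and complete dependence, *Statist. Probab. Lett.* 7 (1989), 283–286.
10. Z. Kabluchko, Extremes of independent Gaussian processes, *Extremes* 14 (2011), 285–310.
11. M. D. Penrose, Minima of independent Bessel processes and of distances between Brownian particles, *J. London Math. Soc. (2)* 43 (1991), 355–366.
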